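# The Exact $N$-Portrait of a Black Hole Horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dvali and Gomez proposed that a black hole is a Bose condensate of $N$ soft gravitons, and estimated that its area in Planck units and its entropy are both of order $N$. We make these estimates sharp for the gravitons carried by a black hole horizon, at leading order in $G_N$ and for an arbitrary $N$-graviton wave function. Each soft graviton adds the area $4L_P^2$. The number of soft $N$-graviton states that can be told apart from outside is $e^N$ to leading exponential order, and Bose condensates attain it. The count is therefore $\exp(\Delta A/4L_P^2)$, for any number of bosonic species. It rests on a new inequality: no state of definite boson number is less entangled across the horizon than the vacuum. Equivalently, the relative entropy of such a state is at most $\Delta A/4L_P^2$. We prove this by following the entanglement under depletion of the gravitons.

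## 1. Introduction and Summary

Gravitons of wavelength $\lambda$ interact with strength $L_P^2/\lambda^2$, where $L_P^2=\hbar G_N$. Long-wavelength gravitons are thus almost free, and it makes sense to count them. Dvali and Gomez [1] took their number $N$ as the measure of classicality of a gravitational field. They argued that a black hole maximizes $N$ at a given size, and that

$$A\sim NL_P^2,\qquad n_{\rm states}\sim\xi^N . \tag{1}$$

The second estimate came from dividing the condensate into about $N$ "flavors". Neither $\xi$ nor the coefficient of the area was determined. Later work supported the scaling through critical Bose gases and unitarity of amplitudes [2], and through coherent states of linearized gravity [3].

Our goal is to derive (1), with its coefficients, from Einstein gravity. We count the gravitons on the horizon of a given black hole, where they are physical transverse quanta. Let $\Delta A$ be the area they add, and let $k=\hbar\omega/T$ be the Killing frequency of a graviton in units of the Hawking temperature. Both signs of $k$ occur, and *soft* means $|k|\ll1$. Define

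$$\mathcal A=\frac{\Delta A}{4L_P^2},\qquad w(k)=\frac{k}{1-e^{-k}},\qquad w(0)=1. \tag{2}$$

By a *number state* we mean any density matrix that commutes with the graviton number and has finite mean number $N$. Its gravitons may be correlated in any way. We shall prove three statements.

**a) Area.** For a number state with occupation density $n(k)$,

$$\mathcal A=\int_{-\infty}^{\infty}dk\;w(k)\,n(k). \tag{3}$$

If the mean frequency is non-negative, then $N\le\mathcal A$. Equality is approached for soft gravitons.

**b) Classicality.** Let $S_{\rm rel}$ be the relative entropy of the state with respect to the vacuum, as seen from outside. Every number state obeys

$$S_{\rm rel}\le\mathcal A . \tag{4}$$

The coefficient cannot be lowered.

**c) Entropy.** Consider states of exactly $N$ gravitons, all with $|k|\le k_*$. By (3), the supremum of their areas is $\mathcal A_*=Nw(k_*)$. The largest number of them that can be told apart from outside with error probability $\epsilon\in(0,1)$ satisfies

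$$\mathcal A_*-C_{N,\epsilon}\;\le\;\ln n_{\rm states}\;\le\;\frac{\mathcal A_*+\ln2}{1-\epsilon},
\qquad C_{N,\epsilon}=\sqrt{\frac{2(N+1)}{\epsilon}}+\ln\frac2\epsilon . \tag{5}$$

The lower bound is reached with Bose condensates. For $\epsilon=N^{-1/3}$ we get $\ln n_{\rm states}=\mathcal A_*\,(1+O(N^{-1/3}))$. In the soft limit, (1) therefore becomes

$$\Delta A=4NL_P^2,\qquad \xi=e .$$

Statement (a) is a short calculation, whose one-particle version is due to Marolf, Minic and Ross [4]. The main new result is (b). With a regulator, $S_{\rm rel}=\mathcal A-\Delta S$, where $\Delta S$ is the entropy outside minus its vacuum value. It is known that $\Delta S\le\mathcal A$ [5], with equality for infinitesimal changes of the state [6]. Inequality (4) supplies the other side, $\Delta S\ge0$.

This is the side needed to count states. Bousso [7] bounded accessible information by modular energy for classical, well-localized signals, which have $\Delta S\ge0$. He left open how to constrain quantum signals, for which $\Delta S$ can be negative. Hayden and Wang [8] proved the bound for one particle in a mode of positive $k$. Relative entropy has been computed for coherent gravitons [9], and general $L^p$ bounds on it have been applied to one-particle states [10].

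If all the quanta have $k>0$, then $\Delta S\ge0$ follows from the minimum output entropy theorem for amplifiers [11]. A generic wave packet, however, contains both signs of $k$. The recent theorem of Gao and Adesso [12] bounds entanglement by the covariance matrix. It gives zero when a mode and its partner of opposite $k$ are both highly occupied, because the covariance is then that of a separable state. Our proof covers all number states. It shares with [12,13] the idea of examining second variations at a minimizer.

We first define the horizon gravitons and compute their area. We then prove (4) and use it to count states. We close with other horizons and with the limits of the result. Throughout, the speed of light is one and we work at leading order in $G_N$ for a fixed state, keeping all numerical factors.

## 2. Gravitons on the Horizon

We use the standard quantization of linearized gravity on a non-extremal Killing horizon [9,14]. Let $V$ be an affine parameter on the generators, with the bifurcation surface at $V=0$. In the gauge in which the first-order expansion vanishes, the free data are the two components of the shear,

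$$\sigma_{ab}=\sqrt{8\pi G_N}\;\partial_VX_{ab}.$$

Expand $X_{ab}$ in a real orthonormal basis of traceless symmetric tensors on the cross-section. Each component is a chiral boson, with $[X(V),\partial X(V')]=\frac{i\hbar}{2}\delta(V-V')$. We suppress this transverse label and the sums over it.

Gravitons are the quanta of positive frequency in $V$. Their vacuum $\Omega$ is the regular Killing-invariant state on the horizon. Their number $\hat N$ does not depend on the origin or normalization of $V$ on any generator.

At second order, the Raychaudhuri equation for the expansion $\vartheta$ is $\partial_V\vartheta=-\langle{:}\sigma_{ab}\sigma^{ab}{:}\rangle$, with $\vartheta\to0$ at late times. The area gained between $V=0$ and $V=\infty$ is then given by

$$\mathcal A=\frac{2\pi}{\hbar}\int_0^\infty dV\,V\,\langle{:}(\partial_VX)^2{:}\rangle
=\frac1\hbar\int_{-\infty}^{\infty}dt\,\langle{:}(\partial_tX)^2{:}\rangle . \tag{6}$$

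Here $V=e^{2\pi t}$, so that $t$ is Killing time in units of $\hbar/T$.

The half $V>0$ bounds the exterior. On it,

$$X=\sqrt\hbar\int_0^\infty\frac{dk}{\sqrt{4\pi k}}\left(a(k)e^{-ikt}+a^\dagger(k)e^{ikt}\right).$$

The exterior oscillators are related to the graviton annihilation operators $b(k)$, $k\in\mathbb R$, by Unruh's transformation [15],

$$a(k)=c(k)\,b(k)+s(k)\,b^\dagger(-k),\qquad s^2=\frac1{e^k-1},\quad c^2=1+s^2 . \tag{7}$$

A measurement *from outside* is one in the von Neumann algebra $\mathcal M$ generated by the $a(k)$, that is, by the shear at $V>0$. Equations (6) and (7) are our only physical input.

We shall need $kc^2=w(k)$, $ks^2=w(-k)$ and $w(k)-w(-k)=k$. Since $w(k)=\frac k2+\frac k2\coth\frac k2$, the function $w$ is positive, increasing and convex, and

$$1+\frac k2\le w(k)\le1+\frac k2+\frac{k^2}{12},\qquad w(k)\le e^{k/2}. \tag{8}$$

## 3. Universality of the Area per Graviton

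By (7), the part of $\partial_tX$ that annihilates gravitons is

$$J(t)=-i\sqrt{\frac{\hbar}{4\pi}}\int_{-\infty}^\infty dk\;{\rm sgn}(k)\sqrt{w(k)}\;b(k)\,e^{-ikt}.$$

In a number state $\langle JJ\rangle=0$, so the integrand of (6) is $2\langle J^\dagger J\rangle$. Plancherel's theorem gives (3), with $n(k)=\langle b^\dagger(k)b(k)\rangle$. Denoting averages per graviton by bars, we obtain from (8)

$$N\left(1+\frac{\bar k}{2}\right)\le\mathcal A\le N\left(1+\frac{\bar k}{2}+\frac{\overline{k^2}}{12}\right). \tag{9}$$

This proves (a). Some condition on $\bar k$ is necessary, since gravitons with $k\ll-1$ reside at $V<0$ and add almost no area. A soft graviton adds $4L_P^2$, whatever its frequency, polarization and angular profile.

## 4. Classicality and Depletion

Relative entropy measures how well a state stands out from the vacuum fluctuations, so it is an operational measure of classicality. For soft gravitons, (4) bounds it by $N$.

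We begin with finitely many modes. Take $m$ pairs of oscillators $b_j,d_j$, and set

$$a_j=c_jb_j+s_jd_j^\dagger,\qquad \tilde a_j=c_jd_j+s_jb_j^\dagger, \tag{10}$$

where $c_j=c(k_j)$, $s_j=s(k_j)$ and $k_j>0$. The Hilbert space is the product of an exterior factor, on which the $a_j$ act, and an interior factor, on which the $\tilde a_j$ act. Let $S(\psi)$ be the entanglement entropy of a unit vector, and put $S_0=S(\Omega)$.

**Theorem.** *Let $\hat N=\sum_j(b_j^\dagger b_j+d_j^\dagger d_j)$ and $U=i^{\hat N}$. Every unit vector with a bounded number of quanta satisfies*

$$S(\psi)+S(U\psi)\ge2S_0 . \tag{11}$$

*Consequently, the exterior entropy of every number state is at least $S_0$.*

The consequence follows because $U$ multiplies an eigenvector of $\hat N$ by a phase, and entropy is concave. Since $U$ is a Fourier transform, (11) is an analogue for entanglement of the entropic uncertainty relation [16]. The next four subsections prove it.

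### 4.1 The Depletion Operator

Let $\mathcal P$ be the finite-dimensional space of vectors with at most a given number of quanta. For a function $F$ on $\mathcal P$, and for $B$ any of the $b_j,d_j$, define

$$\mathcal D_BF(\psi)=\partial_z\partial_{\bar z}F(e^{zB}\psi)\Big|_{z=0}+\partial_\tau F(e^{-\tau B^\dagger B/2}\psi)\Big|_{\tau=0},
\qquad \mathcal D=\sum_B\mathcal D_B . \tag{12}$$

This is the generator of quantum state diffusion [17], for gravitons that leak away at unit rate and are monitored. We use it only as a differential operator.

Both flows in (12) preserve $\mathcal P$. Since $UBU^{-1}=-iB$, a direct computation gives

$$\mathcal D\|\psi\|^2=0,\qquad \mathcal D\langle\psi,\hat N\psi\rangle=-\langle\psi,\hat N\psi\rangle,\qquad \mathcal D(F\circ U)=(\mathcal DF)\circ U. \tag{13}$$

For unnormalized $\psi$, let $\varrho$ and $\tilde\varrho$ be the exterior and interior reductions of $|\psi\rangle\langle\psi|$. Put

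$$h(\psi)=-{\rm Tr}\,\varrho\ln\varrho,\qquad E(\psi)=h(\psi)+\|\psi\|^2\ln\|\psi\|^2=\|\psi\|^2\,S(\psi/\|\psi\|).$$

### 4.2 The Rate of Change of Entanglement

Write $\psi=\sum_x\sqrt{p_x}\,|x\rangle|x\rangle$, and complete the two Schmidt bases with vectors of weight zero. For the component of a vector along $|x\rangle|y\rangle$, let $p$ be the weight of $x$ and $q$ the weight of $y$, and set $\kappa=\ln(q/p)$. Split $B=R+\tilde R$ into its exterior and interior parts.

**Lemma 1.** *For a unit vector $\psi\in\mathcal P$, let $u=(R-\langle R\rangle)\psi$ and $\phi=(B-\langle B\rangle)\psi$. Then $E(e^{zB}\psi)$ is twice continuously differentiable, and*

$$\mathcal D_BE(\psi)=\sum_{x,y:\;pq>0}\Big[\kappa\,{\rm Re}(\bar\phi_{xy}u_{xy})-w(\kappa)|\phi_{xy}|^2\Big]. \tag{14}$$

*The sum converges absolutely.*

*Proof.* To control small Schmidt weights, write

$$h=\int_0^\infty h_\gamma\,d\gamma,\qquad h_\gamma={\rm Tr}f_\gamma(\varrho),\qquad f_\gamma(p)=\frac p{p+\gamma}-\frac p{1+\gamma}.$$

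Each $h_\gamma$ is smooth. Let $\ell_\gamma=-\frac{f_\gamma'(p)-f_\gamma'(q)}{p-q}\ge0$, where difference quotients at $p=q$ mean derivatives. Expanding the resolvent gives, for any increment $\phi$,

$$\begin{aligned}
h_\gamma(\psi+\phi)={}&h_\gamma(\psi)+2\,{\rm Re}\langle f_\gamma'(\varrho)\psi,\phi\rangle\\
&+\sum_{x,y}\left[\frac{pf_\gamma'(p)-qf_\gamma'(q)}{p-q}\,|\phi_{xy}|^2-\sqrt{pq}\;\ell_\gamma\,{\rm Re}(\phi_{xy}\phi_{yx})\right]+O(\|\phi\|^3).
\end{aligned} \tag{15}$$

We first justify differentiating under the integral. With $H=1+\sum a_j^\dagger a_j$, the Cauchy–Schwarz inequality gives

$${\rm Tr}\,H\varrho^{1/2}\le({\rm Tr}\,H^{-2m})^{1/2}\,\|H^{m+1}\psi\|.$$

This is bounded on bounded subsets of $\mathcal P$, and so is its interior counterpart.

For $\gamma\ge1$, the linear and quadratic terms of (15) are $O(\gamma^{-2})$. For $\gamma\le1$, only the part $p/(p+\gamma)$ of $f_\gamma$ needs attention. Its linear term is controlled by

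$$\sum_x\frac{\gamma^2p_x}{(p_x+\gamma)^4}\le\gamma^{-3/2}\,{\rm Tr}\,\varrho^{1/2},$$

and is therefore $O(\gamma^{-3/4})$. Its two quadratic coefficients are

$$\frac{\gamma(\gamma^2-pq)}{(p+\gamma)^2(q+\gamma)^2},\qquad -\frac{\gamma\sqrt{pq}\,(p+q+2\gamma)}{(p+\gamma)^2(q+\gamma)^2}.$$

Each has modulus at most $2/\sqrt{(p+\gamma)(q+\gamma)}$. For $\phi=B\psi$ we have $|\phi_{xy}|^2\le2q|R_{xy}|^2+2p|\tilde R_{yx}|^2$. The quadratic term is then at most a constant times

$$\gamma^{-1/2}\left({\rm Tr}\,\varrho^{1/2}R^\dagger R+{\rm Tr}\,\tilde\varrho^{1/2}\tilde R^\dagger\tilde R\right)=O(\gamma^{-1/2}).$$

All these bounds are integrable and locally uniform in $\psi$. Thus $h$ is $C^1$ on $\mathcal P$. It is $C^2$ along $e^{zB}\psi$, because every tangent to this family is a multiple of $B$ applied to the current vector.

Now take, for the moment without subtracting means, $u=R\psi$, $v=\tilde R\psi$ and $\phi=u+v$. The derivative $\partial_z\partial_{\bar z}$ selects the $|\phi_{xy}|^2$ term of (15). Since $f_\gamma'(\varrho)\psi=f_\gamma'(\tilde\varrho)\psi$, the $\tau$ derivative is

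$$-{\rm Re}\langle f_\gamma'(\varrho)\psi,B^\dagger\phi\rangle=-{\rm Re}\langle f_\gamma'(\tilde\varrho)u+f_\gamma'(\varrho)v,\;\phi\rangle .$$

Adding the two gives

$$\mathcal D_Bh_\gamma=-\sum_{x,y}\ell_\gamma\,{\rm Re}\big[\bar\phi_{xy}(p\,u_{xy}+q\,v_{xy})\big].$$

Terms with $pq=0$ vanish, because $u_{xy}=\sqrt q\,R_{xy}$ and $v_{xy}=\sqrt p\,\tilde R_{yx}$. For the others, $\int\ell_\gamma\,d\gamma=\kappa/(q-p)$. Hence

$$\mathcal D_Bh=-\sum_{pq>0}{\rm Re}\Big[\bar\phi_{xy}\big(w(-\kappa)u_{xy}+w(\kappa)v_{xy}\big)\Big].$$

By (8), $w(-\kappa)|u_{xy}|\le\sqrt p\,|R_{xy}|$ and $w(\kappa)|v_{xy}|\le\sqrt q\,|\tilde R_{yx}|$. Both are square summable. This gives absolute convergence and, since $\ell_\gamma\ge0$, permits the exchange of sum and integral.

Substituting $v=\phi-u$ puts the summand in the form (14). Subtracting the means affects only the terms with $x=y$, which equal $-|\phi_{xx}|^2$, and raises the sum by $|\langle B\rangle|^2$. This is precisely $\mathcal D_B(\|\psi\|^2\ln\|\psi\|^2)$. ∎

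### 4.3 A Bound for Each Pair

The next lemma shows that depletion can increase entanglement only through the correlations $\langle b_jd_j\rangle$.

**Lemma 2.** *For a unit vector $\psi\in\mathcal P$,*

$$\mathcal DE(\psi)\le-2\sum_jk_jc_js_j\,{\rm Re}\big(\langle b_jd_j\rangle-\langle b_j\rangle\langle d_j\rangle\big). \tag{16}$$

*Proof.* Fix $j$, drop the index, and subtract from each operator its mean. The relations (10) persist, as do their inverses $b=ca-s\tilde a^\dagger$ and $d=c\tilde a-sa^\dagger$.

For $pq>0$, let $\alpha=\langle x|a|y\rangle$ and $\zeta=\langle y|\tilde a^\dagger|x\rangle$, and define

$$\phi=(b\psi)_{xy}=c\sqrt q\,\alpha-s\sqrt p\,\zeta,\qquad
\chi=\overline{(d\psi)_{yx}}=c\sqrt q\,\zeta-s\sqrt p\,\alpha .$$

Add the $(x,y)$ term of (14) for $b$ to the $(y,x)$ term for $d$. The result is

$$\Lambda=\kappa\mu-w(\kappa)|\phi|^2-w(-\kappa)|\chi|^2,\qquad
\mu={\rm Re}\big[(c\sqrt q\,\bar\phi+s\sqrt p\,\bar\chi)\,\alpha\big].$$

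Put $\delta=k+\kappa=\ln(c^2q/s^2p)$. We have

$$c\sqrt q\,\phi+s\sqrt p\,\chi=(c^2q-s^2p)\,\alpha,\qquad
w(\delta)=\frac{\delta\,c^2q}{c^2q-s^2p},\qquad w(-\delta)=\frac{\delta\,s^2p}{c^2q-s^2p}.$$

It follows that

$$\delta\,\mu=\Big|\sqrt{w(\delta)}\,\phi+\sqrt{w(-\delta)}\,\chi\Big|^2,$$

where both sides vanish if $\delta=0$. Moreover,

$$\frac{w(\delta)}{2w(\delta/2)}+\frac{w(-\delta)}{2w(-\delta/2)}=\frac1{1+e^{-\delta/2}}+\frac1{1+e^{\delta/2}}=1 .$$

The Cauchy–Schwarz inequality and then the convexity of $w$ give

$$\begin{aligned}
\delta\,\mu&\le2w(\delta/2)|\phi|^2+2w(-\delta/2)|\chi|^2\\
&\le\big(w(k)+w(\kappa)\big)|\phi|^2+\big(w(-k)+w(-\kappa)\big)|\chi|^2 .
\end{aligned}$$

Inserting this into $\Lambda$ removes all dependence on $\kappa$:

$$\Lambda\le\Big[w(k)|b\psi|^2-kc\,{\rm Re}\big(\overline{b\psi}\;a\psi\big)\Big]_{xy}
+\Big[w(-k)|d\psi|^2-ks\,{\rm Re}\big(\overline{d\psi}\;a^\dagger\psi\big)\Big]_{yx}. \tag{17}$$

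Both brackets are non-negative on components with a zero weight. If the interior weight is zero, the components of $a\psi$ and $a^\dagger\psi$ vanish. If the exterior weight is zero, then $b\psi=ca\psi$ and $d\psi=-sa^\dagger\psi$ on that component, and the brackets equal $w(-k)|b\psi|^2$ and $w(k)|d\psi|^2$.

We may therefore sum the right side of (17) over all components:

$$(\mathcal D_b+\mathcal D_d)E\le w(k)\|b\psi\|^2+w(-k)\|d\psi\|^2-k\,{\rm Re}\big[c\langle b\psi,a\psi\rangle+s\langle d\psi,a^\dagger\psi\rangle\big].$$

Substitute $a=cb+sd^\dagger$. The norms cancel, leaving $-2kcs\,{\rm Re}\langle bd\rangle$. Summing over $j$ proves (16). ∎

### 4.4 The Vacuum as the Minimum

The right side of (16) changes sign under $\psi\to U\psi$. By (13), therefore, $\mathcal D(E+E\circ U)\le0$.

Fix $\eta>0$. Let $\psi_*$ minimize $E(\psi)+E(U\psi)+\eta\langle\psi,\hat N\psi\rangle$ on the unit sphere of $\mathcal P$, which is compact, and call the minimum $W_0$. By homogeneity,

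$$W(\psi)=E(\psi)+E(U\psi)+\eta\langle\psi,\hat N\psi\rangle-W_0\|\psi\|^2$$

is non-negative on $\mathcal P$ and vanishes at $\psi_*$. At such a point the $\tau$ derivatives in (12) vanish and the Laplacians are non-negative. Thus

$$0\le\mathcal DW(\psi_*)\le-\eta\langle\psi_*,\hat N\psi_*\rangle .$$

So $\psi_*$ is the vacuum, and $W_0=2S_0$. Letting $\eta\to0$ proves the theorem. ∎

### 4.5 The Continuum

Choose an interval $I_j$ of positive frequencies and a transverse basis element. Let $f_j$ be the $L^2$-normalized indicator function of $I_j$. We call the exterior oscillator $a_j=\int f_j\,a(k)\,dk$ a *packet*. Define

$$s_j^2=\int f_j^2s^2\,dk,\qquad c_j^2=1+s_j^2,$$

$$b_j=\frac1{c_j}\int f_j\,c\,b(k)\,dk,\qquad d_j=\frac1{s_j}\int f_j\,s\,b(-k)\,dk .$$

Disjoint packets realize (10) exactly, with $k_j=\ln(c_j^2/s_j^2)\in I_j$. The vacuum restricts to the thermal state proportional to $\exp(-\sum k_ja_j^\dagger a_j)$.

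A number state is invariant under $e^{i\varphi\hat N}$. Its restriction to the $b_j,d_j$ is therefore again a number state, with exterior entropy $S\ge S_0$. The relative entropy of the packets then obeys

$$S_{\rm rel}^{\rm packets}=\sum_jk_j\big(\langle a_j^\dagger a_j\rangle-s_j^2\big)-(S-S_0)
\le\sum_jk_j\big(c_j^2\langle b_j^\dagger b_j\rangle+s_j^2\langle d_j^\dagger d_j\rangle\big). \tag{18}$$

For $r=1,2,\dots$, divide $[e^{-r},e^r)$ into intervals of length $2^{-r}$ in $\ln k$, and use the first $r$ transverse basis elements. By the Cauchy–Schwarz inequality, in each transverse mode,

$$c_j^2\langle b_j^\dagger b_j\rangle\le\int_{I_j}c^2\,n(k)\,dk,\qquad s_j^2\langle d_j^\dagger d_j\rangle\le\int_{I_j}s^2\,n(-k)\,dk .$$

Also $k_j\le\exp(2^{-r})\,k$ on $I_j$. By (3), the right side of (18) is at most $\exp(2^{-r})\,\mathcal A$.

The algebras of these packets increase with $r$. They generate $\mathcal M$, because the step functions are dense in the norm $\int|f|^2(c^2+s^2)\,dk$, in which the Weyl operators are strongly continuous. The relative entropy of two normal states on a von Neumann algebra is the limit of its values on any increasing generating sequence of subalgebras [18]. This proves (4).

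## 5. Entropy

We say that states $\rho_1,\dots,\rho_L$ can be told apart with error $\epsilon$ if there are positive operators $P_i\in\mathcal M$ with

$$\sum_iP_i=1,\qquad \frac1L\sum_i{\rm Tr}\,\rho_iP_i\ge1-\epsilon .$$

### 5.1 The Upper Bound

Let $x_i$ and $y_i$ be the probabilities of the outcome $P_i$ in $\rho_i$ and in the vacuum. Monotonicity of relative entropy gives

$$S_{\rm rel}(\rho_i)\ge x_i\ln\frac{x_i}{y_i}+(1-x_i)\ln\frac{1-x_i}{1-y_i}.$$

The right side is jointly convex. The average of $x_i$ is at least $1-\epsilon$, and that of $y_i$ is $1/L$. Using (4), any collection of number states therefore obeys

$$(1-\epsilon)\ln L-\ln2\le\frac1L\sum_iS_{\rm rel}(\rho_i)\le\frac1L\sum_i\mathcal A(\rho_i). \tag{19}$$

This holds with no restriction on the frequencies, and contains the upper bound in (5).

### 5.2 Saturation by Bose Condensates

Both of our constructions adapt classical codes [19] and use the same decoding rule. Suppose that one measurement yields scores $Y_1,\dots,Y_L$. Suppose also that, in the state $i$:

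- the score $Y_i$ has mean at least $Y_*$ and variance at most $N+1$;
- every other score satisfies ${\rm Prob}(Y_l\ge y)\le e^{-y}$.

Choose the largest score. With $y=Y_*-\sqrt{2(N+1)/\epsilon}$, Chebyshev's inequality bounds the error by $\epsilon/2+(L-1)e^{-y}$. We may thus take $L=\lceil\epsilon e^y/2\rceil$, so that

$$\ln L\ge Y_*-C_{N,\epsilon}. \tag{20}$$

Fix $0<k_0<k_*$ and choose $L$ disjoint packets in $[k_0,k_*]$. Let the $i$-th state be the condensate

$$\psi_i=\frac{(b_i^\dagger)^N}{\sqrt{N!}}\,\Omega=\frac{(a_i^\dagger/c_i)^N}{\sqrt{N!}}\,\Omega ,$$

and measure $Y_l=k_la_l^\dagger a_l$. For $l\ne i$ the packet is thermal, which gives the required tail.

In the occupied packet, $a_i^\dagger a_i=N+n$ has probability proportional to $\binom{N+n}{n}e^{-k_in}$. So $n$ is a sum of $N+1$ independent thermal occupation numbers, and

$$\langle Y_i\rangle=Nw(k_i)+w(-k_i)\ge Nw(k_0),\qquad
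{\rm Var}\,Y_i=(N+1)\left(\frac{k_i/2}{\sinh(k_i/2)}\right)^2\le N+1 .$$

Thus (20) holds with $Y_*=Nw(k_0)$. Letting $k_0\to k_*$ completes the proof of (5). Inserting these states into (19) also shows that the coefficient in (4) is optimal.

### 5.3 A Finite Number of Flavors

The last construction uses exponentially many modes, whereas [1] envisaged about $N$ flavors. Let us therefore allow measurements only on $m\ge2$ given disjoint packets with frequencies below $k_*$. The largest number $n_m$ of $N$-graviton states that can then be told apart satisfies

$$(m-1)\ln\Big(1+\frac N{m-1}\Big)-C_{N,\epsilon}\;\le\;\ln n_m\;\le\;\frac{w(k_*)\,m\ln(1+N/m)+\ln2}{1-\epsilon}. \tag{21}$$

For soft gravitons, large $N$ at fixed $m/N$, and small error, this determines the constant in (1):

$$\xi=\left(1+\frac Nm\right)^{m/N}. \tag{22}$$

Exactly $N$ flavors give one bit per graviton. A large fixed multiple of $N$ brings $\xi$ arbitrarily close to $e$.

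To prove the upper bound, let $\nu_j$ be the average of $c_j^2\langle b_j^\dagger b_j\rangle+s_j^2\langle d_j^\dagger d_j\rangle$ over the $L$ states. Then $\sum_j\nu_j/c_j^2\le N$. The first inequality in (19) holds for any reference state, and we now choose the product thermal state with occupations $s_j^2+\nu_j$. By the theorem, the average relative entropy is at most

$$\sum_j\big[g(s_j^2+\nu_j)-g(s_j^2)\big],\qquad g(x)=(1+x)\ln(1+x)-x\ln x .$$

The function $(1+x)g'(x)$ decreases, and equals $w(k_j)$ at $x=s_j^2$. The $j$-th term is therefore at most $w(k_*)\ln(1+\nu_j/c_j^2)$. Concavity of the logarithm gives the upper bound in (21).

For the lower bound, draw $L$ unit vectors $\mathbf u\in\mathbb C^m$ independently and uniformly, and use the condensates

$$\psi_{\mathbf u}=\frac{1}{\sqrt{N!}}\Big(\sum_ju_jb_j^\dagger\Big)^N\Omega=\frac{1}{\sqrt{N!}}\Big(\sum_ju_ja_j^\dagger/c_j\Big)^N\Omega .$$

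Measure the packets in the coherent-state basis, and divide the $j$-th outcome by $c_j$. The resulting vector $\mathbf z$ has density proportional to $|\mathbf z^\dagger\mathbf u|^{2N}e^{-|\mathbf z|^2}$. Assign the scores

$$Y_{\mathbf u}=-(m-1)\ln\left(1-\frac{|\mathbf z^\dagger\mathbf u|^2}{|\mathbf z|^2}\right).$$

For the true $\mathbf u$, the argument of the logarithm has the distribution ${\rm Beta}(m-1,N+1)$. Hence

$$\big\langle e^{-\beta Y_{\mathbf u}}\big\rangle=\prod_{i=0}^N\left(1+\beta\,\frac{m-1}{m-1+i}\right)^{-1}.$$

The score is thus a sum of $N+1$ independent exponential variables with means $(m-1)/(m-1+i)$. Its variance is at most $N+1$, and its mean is at least $(m-1)\ln(1+N/(m-1))$.

Every other $\mathbf u$ is independent of $\mathbf z$. Its score has the $N=0$ distribution, which is exponential with mean one. So (20) applies to the error averaged over the choice of vectors, and some choice does at least as well as the average. This proves (21).

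### 5.4 The Role of a Definite $N$

The restriction to number states cannot be dropped. Take $m$ narrow packets with $k<\ln2$, so that $s_j^2>1$. Starting from the vacuum, reset each exterior oscillator to occupation $n_j=0$ or $1$. This produces $2^m$ perfectly distinguishable states. As the packets become narrow, their areas tend to

$$\sum_jk_j(n_j-s_j^2)<0 .$$

For general states, then, $\Delta A$ places no limit on the count.

## 6. Species and Other Horizons

The number of transverse modes never entered our bounds. That label may therefore also run over any number of free bosonic species whose horizon flux has the form (6), such as photons and minimally coupled scalars. Equations (3)–(5) are unchanged, with $N$ the total number of bosons. Bose statistics is essential to (11): for a fermionic pair, $b^\dagger\Omega$ is a product state and is less entangled than the vacuum.

The derivation also used nothing about the geometry beyond a bifurcate Killing horizon. It applies in any dimension $D\ge4$, with $L_P^2$ read as $\hbar G_N$. It covers rotating and anti-de Sitter black holes and the de Sitter horizon, with $k$ referring to the Killing field that generates the horizon.

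## 7. Final Comments

For soft horizon gravitons, the occupation number, the added area in units of $4L_P^2$, and the logarithm of the number of distinguishable states all coincide at large $N$. No correlated wave function beats the condensate count at leading order. This justifies, for the purpose of counting, the use of Hartree wave functions in [1].

These results concern gravitons added to a background horizon, with $\Delta A\ll A$. We have not constructed the whole black hole as a self-bound state, nor derived its evaporation rate or the $2\to N$ amplitudes. If the law $dA=4L_P^2\,dN$ is integrated from zero area along the Schwarzschild family, with $r_g=2G_NM$, it gives

$$N=\frac{2\pi Mr_g}{\hbar},\qquad T=\frac{\hbar}{4\sqrt{\pi N}\,L_P}.$$

These are the scaling laws of [1] with definite coefficients. The integration is an extrapolation, and is not part of what we have proved.
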